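\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}_Q^{(1)}}
\newcommand{\KK}{\mathcal{K}_Q^{(1)}}
\newcommand{\Hb}{\mathcal{H}_Q^{\flat}}
\newcommand{\AQ}{\mathcal{A}_Q}
\newcommand{\YZ}{\mathcal{Y}_{\mathbb{Z}}}
\newcommand{\tchi}{\widetilde{\chi}_q}
\newcommand{\Cb}{C_{\bullet}}
\newcommand{\Eb}{E_{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}

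\begin{document}

\title[Mapping cones and $q$-characters]{Mapping cones and truncated
$q$-characters:\\ a short proof of Casbi's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each positive root $\beta$ of a Dynkin quiver of type $A$ or $D$, Casbi
attaches a chain complex, built by iterated mapping cones, whose Euler
characteristic specializes to the truncated $q$-character of the simple module
categorifying the cluster variable $x[\beta]$. We give a short proof of this
formula. Each cone corresponds to sorting the subrepresentations of a generic
representation according to whether they contain a given line. The proof uses
neither $R$-matrices nor the exactness property by which the complexes were
meant to be characterized. We show that this characterization fails already in
type $A_3$, and prove a corrected version for multiplicity-free roots.
\end{abstract}

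\maketitle

\section{Introduction}

A monoidal categorification, in the sense of Hernandez and Leclerc \cite{HL},
realizes a cluster algebra as the Grothendieck ring of an abelian monoidal
category, so that cluster monomials become classes of simple objects. The basic
example is the finite type cluster algebra $\AQ$ of a Dynkin quiver $Q$. By work
of Hernandez--Leclerc \cite{HL}, Brito--Chari \cite{BC} and
Kashiwara--Kim--Oh--Park \cite{KKOP}, each of its cluster variables $x[\beta]$
is the truncated $q$-character $\tchi(L[\beta])$ of a simple module over a
quantum affine algebra.

Casbi \cite{Cas1} proposed a triangulated counterpart. The Auslander--Reiten
theory of $Q$ gives an additive monoidal category $\HH$, with distinguished
objects $Y[\beta]$ and morphisms $\eta_j$. Complexes $\Cb[\beta]$ in its bounded
homotopy category $\KK$ are defined recursively: up to tensor factors,
$\Cb[\beta]$ is the cone of a morphism between two earlier complexes. We call
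any family obeying this recursion a \emph{cone family}, whatever its connecting
morphisms are (Definition~\ref{def:cone}). Write
$\chi(\Cb)=\sum_n(-1)^n[C_n]$ in the split Grothendieck ring $K_0(\HH)$. Our aim
is a short proof of the theorem relating the two categorifications
\cite[Theorems 1.2 and 7.1]{Cas1}, together with a construction of the
complexes.

\begin{thm}\label{thm:main}
Let $Q$ be any Dynkin quiver of type $A_n$, $n\ge1$, or $D_n$, $n\ge4$.
\begin{enumerate}
\item There is an injective ring homomorphism
$\iota_Q:K_0(\HH)\to\YZ[F_i,\ i\in I]$ such that, for every cone family and
every positive root $\beta$,
\[
 \iota_Q\bigl(\chi(\Cb[\beta])\bigr)\big|_{F_i=-1}=\tchi(L[\beta]).
\]
\item There is a cone family in which $C_n[\beta]=0$ for $n<0$,
$C_0[\beta]=Y[\beta]$, all components of the differentials are multiples of the
$\eta_j$, and the connecting morphism of every positive root is non-zero in
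$\KK$.
\end{enumerate}
\end{thm}

The proof rests on one observation. If a representation is one-dimensional at a
vertex, then a subrepresentation either vanishes there or contains that line.
For generic representations this gives a two-term recursion for Euler
characteristics of quiver Grassmannians (Proposition~\ref{prop:rec}), and it is
the recursion obeyed by the cones. The Caldero--Chapoton formula then gives
$x[\beta]$. We include a proof of that formula, so that the only inputs are
Auslander--Reiten triangles, Gabriel's theorem with reflection functors, the
mutation rules, and the results that define $x[\beta]$ and $L[\beta]$.

The argument of \cite{Cas1} goes instead through weak cokernels and exactness,
and then through a case analysis of tensor products of simple modules, using
$R$-matrix invariants. The sequel \cite{Cas2} obtains the formula in type $A$ for
complexes in a different category, whose construction relies on exceptional
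sequences and higher almost split complexes.

Our cluster-theoretic ingredients are known. Proposition~\ref{prop:rec} is an
elementary instance of the multiplication formula of Caldero--Keller \cite{CK}.
Proposition~\ref{prop:CC} is the formula of \cite{CC} with coefficients, and the
idea of proving it by reflections comes from \cite{CZ,DWZ,Rup}; see also
\cite{Mou}. Duan and Schiffler \cite{DS} used $F$-polynomials to find the highest
monomials of the $L[\beta]$, and the frozen factors in their exchange relations,
in all types $ADE$. What we add is the direct link with the cones, and a
construction of the cones that needs no exactness.

There is one main statement of \cite{Cas1} that we do not prove. Its Theorem~1.1
asserts that $\Cb[\beta]$ is the unique ``strongly $\HH$-exact'' complex starting
with $Y[\beta]$. This is false as stated: uniqueness fails, and in type $A_3$ the
iterated cone need not be strongly exact (Proposition~\ref{prop:counter}). After
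a change of the morphisms and of the test objects, we prove existence and
uniqueness for multiplicity-free roots, hence in all of type $A$
(Theorem~\ref{thm:thin}). We have no such replacement for the other roots.
Theorem~\ref{thm:main} does not depend on this discussion.

Sections~\ref{sec:quiver} and~\ref{sec:cluster} contain what we need on quiver
representations and on $\AQ$. Section~\ref{sec:cat} describes $\HH$ and
$\iota_Q$. The complexes are constructed in Section~\ref{sec:cones}, and the
proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:euler}.
Section~\ref{sec:exact} deals with exactness.

\section{Quiver representations}\label{sec:quiver}

\subsection{Notation}
Let $Q$ be a Dynkin quiver with vertex set $I$, simple roots $\alpha_j$ and
highest root $\theta$. We write $j\rightsquigarrow k$ if there is an oriented
path from $j$ to $k$, possibly of length zero. Such a path is unique, since $Q$
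is a tree. For $e=\sum e_j\alpha_j\in\ZZ^I$ put $|e|=\sum e_j$ and
$z^e=\prod z_j^{e_j}$, and define
\begin{gather*}
 b(e)_j=e_j-\sum_{j\to k}e_k,\qquad b^*(e)_j=e_j-\sum_{k\to j}e_k,\qquad
 e^{>j}=\sum_{j\rightsquigarrow k,\ k\ne j}e_k\alpha_k,\\
 c(e)=\max(b(e),0),\qquad d(e)=\max(-b(e),0).
\end{gather*}
Maxima and inequalities are coordinatewise. The linear map $b$ is unitriangular,
hence injective.

\subsection{Generic representations}
By Gabriel's theorem, each $\beta\in\NN^I$ is the dimension vector of a unique
complex representation $M_\beta$ with $\Ext^1(M_\beta,M_\beta)=0$. Its orbit is
dense, and it is indecomposable if $\beta$ is a root. Let $\Gr_e(M)$ be the
variety of subrepresentations of $M$ of dimension vector $e$, and put
\[
 \Phi_M(y)=\sum_e\chi_{\mathrm{top}}(\Gr_e(M))\,y^e,\qquad
 \Phi_\beta=\Phi_{M_\beta}.
\]
We have $\Phi_{M\oplus N}=\Phi_M\Phi_N$: when $\CC^*$ scales $N$, the fixed
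subrepresentations of $M\oplus N$ are the sums of a subrepresentation of $M$ and
one of $N$.

\begin{lem}\label{lem:gen}
\begin{enumerate}
\item If $e$ is the dimension vector of a subrepresentation (resp.\ a quotient)
of $M_\beta$, then $c(e)\le c(\beta)$ (resp.\ $d(e)\le d(\beta)$).
\item $\Gr_e(M_\beta)$ is a point if $e$ is $c(\beta)_j\alpha_j$, $\beta^{>j}$
or $\beta^{>j}+\beta_j\alpha_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For $N$ of dimension vector $e$, the kernel and cokernel of
$N_j\to\bigoplus_{j\to k}N_k$ have dimensions at least $c(e)_j$ and $d(e)_j$.
For $N=M_\beta$ equality holds, by density of the orbit. The kernel can only
shrink on passing to a subrepresentation, and the cokernel on passing to a
quotient. This gives (1). In (2), the only subrepresentation is this kernel in
the first case, and the sum of the whole spaces over $\Supp e$ in the other two.
\end{proof}

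\subsection{The recursion}\label{sec:pivot}
Let $Q$ be of type $A$ or $D$, and let $0\le\beta\le\theta$, $\beta\ne0$. A
\emph{pivot} of $\beta$ is a vertex $i$ such that $\beta_i$ is the smallest
non-zero coefficient of $\beta$. Given a pivot, let $\kappa$ (resp.\ $\pi$) be
the sum of the $\alpha_j$ for which there is a path $j\rightsquigarrow i$
(resp.\ $i\rightsquigarrow j$) inside $\Supp\beta$. Put
\[
 \beta'=\beta-\kappa,\qquad\beta''=\beta-\pi .
\]

\begin{prop}\label{prop:rec}
$M_{\beta'}$ is a subrepresentation of $M_\beta$, $M_{\beta''}$ is a quotient of
$M_\beta$, and
\[
 \Phi_\beta=\Phi_{\beta'}+y^{\pi}\,\Phi_{\beta''}.
\]
\end{prop}

\begin{proof}
The coefficients of $\beta$ are at most $2$, so $\beta=m\gamma$ with
$\gamma\in\NN^I$ and $\gamma_i=1$. Thus $M_\beta=N^{\oplus m}$ with
$N=M_\gamma$. Let $N'$ be the largest subrepresentation of $N$ vanishing at $i$,
let $U$ be the one generated by the line $N_i$, and let $N''=N/U$. By density,
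every path inside $\Supp\beta$ acts on $N$ by a non-zero map. Hence $N/N'$ and
$U$ have dimension vectors $\kappa$ and $\pi$. A subrepresentation of $N$ either
lies in $N'$ or contains $U$, and not both. Therefore
\[
 \Phi_N=\Phi_{N'}+y^\pi\Phi_{N''}.
\]
Multiply this by $\Phi_N^{m-1}$. It remains to see that $N\oplus N'$ and
$N\oplus N''$ have no self-extensions, for then
$N^{\oplus(m-1)}\oplus N'=M_{\beta'}$ and
$N^{\oplus(m-1)}\oplus N''=M_{\beta''}$.

The two cases are dual, so take $T=N\oplus N''$. It is a quotient of
$N\oplus N$ and $\Ext^2$ vanishes, so $\Ext^1(N,T)=0$. We get an exact sequence
\[
 \Hom(N,T)\to\Hom(U,T)\to\Ext^1(N'',T)\to0 .
\]
The space $\Hom(U,T)$ embeds in the line $T_i$. It is therefore spanned by the
inclusion $U\subset N\subset T$, which extends to $N$. Hence $\Ext^1(N'',T)=0$
as well.
\end{proof}

\section{The cluster algebra $\AQ$}\label{sec:cluster}

Fix $\xi:I\to\ZZ$ with $\xi(k)=\xi(j)-1$ for each arrow $j\to k$. Let $\YZ$ be
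the ring of integral Laurent polynomials in the $Y_{j,p}$, $p\in\xi(j)+2\ZZ$. We
abbreviate
\[
 u_j=Y_{j,\xi(j)-2},\quad v_j=Y_{j,\xi(j)},\quad K_j=u_jv_j,\quad
 A_j=u_jv_j\prod_{k\to j}u_k^{-1}\prod_{j\to k}v_k^{-1},
\]
and put $Y[\beta]=u^{c(\beta)}v^{d(\beta)}$. Then
\begin{equation}\label{eq:mon}
 A^e=u^{b(e)}v^{b^*(e)},\qquad
 Y[\beta]=K^{c(\beta)}v^{-b(\beta)}=K^{d(\beta)}u^{b(\beta)} .
\end{equation}

The cluster algebra $\AQ$ has initial cluster $(v_j)$ and frozen variables
$(K_j)$. The $j$-th column of its extended exchange matrix lists the exponents of
\[
 \hat y_j=A_j^{-1}
 =K_j^{-1}\prod_{k\to j}K_k\cdot\prod_{j\to k}v_k\prod_{k\to j}v_k^{-1}.
\]
This is the seed of \cite[\S3.1]{Cas1}. For each positive root $\beta$ there is
a unique cluster variable $x[\beta]$ with denominator $v^\beta$, when written in
the variables $v_j,K_j$ \cite{FZ2,Zhu}. By \cite{HL,BC,KKOP}, there is a unique
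simple module $L[\beta]$ in the Hernandez--Leclerc category
$\mathcal{C}_\xi^{(1)}$ with
\begin{equation}\label{eq:L}
 \tchi(L[\beta])=x[\beta].
\end{equation}
This defines $L[\beta]$, and we use nothing else about quantum affine algebras.

\section{The category $\HH$}\label{sec:cat}

We recall the definitions of \cite[\S\S4--5]{Cas1} in multiplicative notation,
and prove the facts that we need.

\subsection{Hammock objects}
Let $\mathcal D$ be the bounded derived category of representations of $Q$ over
an algebraically closed field $\mathbf k$ of characteristic zero, with shift
$\Sigma$ and translate $\tau$. Let $P_j$ and $I_j$ be the indecomposable
projectives and injectives; in \cite{Cas1} they are written $\tau x_j$ and
$S\tau x_j$. We consider integer-valued functions on the vertices of the
Auslander--Reiten quiver of $\mathcal D$, and view multisets as such functions.
Let $\delta_z$ be the indicator function of $z$, and put
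\[
 H(z)=\dim\Hom(z,-),\qquad
 \widetilde f(w)=f(w)+f(\tau w)-\sum_{y\to w}f(y).
\]
The long exact sequences of Auslander--Reiten triangles \cite{Hap} give
\begin{equation}\label{eq:mesh}
 H(z)+H(\tau^{-1}z)-\sum_{z\to y}H(y)=\delta_z+\delta_{\Sigma z}
 =\widetilde{H(z)} .
\end{equation}
Let $h_z=\sum_{n\ge0}(-1)^nH(\Sigma^nz)$, a pointwise finite sum. Telescoping
\eqref{eq:mesh} gives
\begin{equation}\label{eq:mesh2}
 h_z+h_{\tau^{-1}z}-\sum_{z\to y}h_y=\delta_z=\widetilde{h_z}.
\end{equation}
As $h_z=H(z)$ on any section through $z$, this is the function $h_z$ of
\cite{Cas1}.

A \emph{pair} consists of a finite multiset of indecomposables, its
\emph{entries}, and a function $h$. The tensor product adds both components. So
pairs lie in the abelian group of all couples of functions, which we write
multiplicatively. In this group put
\begin{gather*}
 u_j=(H(P_j),h_{P_j}),\qquad v_j=(H(\tau^{-1}P_j),h_{\tau^{-1}P_j}),\\
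 F_j=(\delta_{I_j}+\delta_{\Sigma P_j},0),\qquad
 t_j=(\delta_{I_j}-\delta_{P_j},-\delta_{P_j}).
\end{gather*}
Multiplication by $t_j$ is the \emph{Serre tilting} at $P_j$. The $u_j,v_j,F_j$
are multiplicatively independent: in a monomial, $\widetilde h(P_j)$ and
$\widetilde h(\tau^{-1}P_j)$ are the exponents of $u_j$ and $v_j$, and the
multisets of the $F_j$ are disjoint. We may therefore identify $u_j,v_j$ with the
variables of Section~\ref{sec:cluster}. The arrows from $P_j$ go to the $P_k$
with $k\to j$ and the $\tau^{-1}P_k$ with $j\to k$. Hence \eqref{eq:mesh} and
\eqref{eq:mesh2} say that
$A_j=(\delta_{P_j}+\delta_{\Sigma P_j},\delta_{P_j})$, that is,
\begin{equation}\label{eq:t}
 t_j=F_jA_j^{-1}.
\end{equation}

\subsection{The category and its Grothendieck ring}
Call \emph{generators} the $F_i$, the $u_i$, the $v_i$, and the pairs obtained
from some $u_i$ by repeatedly multiplying by a $t_j$ for which the current
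exponent of $u_j$ is positive. The objects of $\HH$ are the finite direct sums of
products of generators.

There are non-zero morphisms between pairs $X\to X'$ only if $X'=Xt^e$ with
$e\in\NN^I$. They lie in $\bigoplus_\sigma\bigotimes_z\Hom(z,\sigma z)$, where
$z$ runs over the entries of $X$ and $\sigma$ over the bijections onto the
entries of $X'$, and they are composed entry by entry. Fix an indecomposable
representation $W$ with full support (called $x$ in \cite{Cas1}). The morphisms
of $\HH$ are generated by the pure tensors that send each tilted entry to $W$ or
to some $I_j$.

\begin{prop}\label{prop:iota}
Writing each pair as a monomial in the $u_j^{\pm1},v_j^{\pm1},F_j$ defines an
injective ring homomorphism $\iota_Q:K_0(\HH)\to\YZ[F_i,\ i\in I]$.
\end{prop}

\begin{proof}
The morphisms between distinct pairs span an ideal, since $t^e\ne1$ for
$e\neq0$. Modulo this ideal, $\Hom(X,-)$ is an additive functor to
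finite-dimensional vector spaces that kills every pair except $X$. Hence the
pairs of $\HH$ form a basis of $K_0(\HH)$. By \eqref{eq:t} and independence, they
correspond to distinct monomials, compatibly with products.
\end{proof}

The same functors show that $\chi$ is invariant under homotopy equivalence. From
now on we omit $\iota_Q$ from the notation.

\subsection{The morphisms $\eta_j$}

\begin{lem}\label{lem:tilt}
Let $X$ be a pair of $\HH$.
\begin{enumerate}
\item For $e\in\NN^I$, $Xt^e$ belongs to $\HH$ if and only if no $u_j$ has a
negative exponent in $Xt^e$.
\item If $Xt_j$ belongs to $\HH$, then $P_j$ and $W$ are entries of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
On the variables $u$, multiplication by $t_j$ trades one $u_j$ for
$\prod_{k\to j}u_k$. So their exponents are non-negative in every pair of $\HH$.
If the exponent of $u_j$ in $X$ is positive, it is positive in one of the
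generators making up $X$, so $Xt_j$ belongs to $\HH$. Now multiply by the
$t_j^{e_j}$ in turn, treating $k$ before $j$ whenever $j\to k$. During the turn
of $j$, the exponent of $u_j$ decreases to its final value. If all final values
are non-negative, every step is allowed. This proves (1).

In (2), $u_j$ has a positive exponent in some generator $u_i\prod_{k\in Z}t_k$
of $X$. As $Q$ is a tree, $Z$ is a set of vertices $k\rightsquigarrow i$
containing, with each $k$, the whole path from $k$ to $i$; moreover
$j\rightsquigarrow i$ and $j\notin Z$. Both $P_j$ and $W$ occur in $H(P_i)$, and
only the $P_k$ with $k\in Z$ have been removed. If $W$ is a projective $P_s$,
then $s\rightsquigarrow j\rightsquigarrow i$, so $s\notin Z$.
\end{proof}

Fix non-zero maps $f_j:P_j\to W$ and $g_j:W\to I_j$. Casbi's morphism
$\eta_j:X\to Xt_j$ is $f_j\otimes g_j\otimes\mathrm{id}$, and we have to say on
which copies it acts. Arrange the copies of each indecomposable in a stack, with
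those of $X$ above those of $D$ in a product $X\otimes D$. Let $\eta_j$ first
move the top copy of $W$ onto the stack of $I_j$ by $g_j$, and then, unless
$P_j=W$, move the top copy of $P_j$ onto the stack of $W$ by $f_j$. By
Lemma~\ref{lem:tilt}, this is defined whenever $X$ and $Xt_j$ belong to $\HH$. We
have
\begin{equation}\label{eq:eta}
 \eta_j\otimes\mathrm{id}_D=\eta_j,\qquad
 \eta_k\eta_j=0\quad\text{unless }j\rightsquigarrow k .
\end{equation}
The first identity is clear. If there is no path from $j$ to $k$, then
$P_j\ne W$, so $\eta_k\eta_j$ has the tensor factor
$g_kf_j\in\Hom(P_j,I_k)=0$.

\section{Iterated mapping cones in $\KK$}\label{sec:cones}

In this section $Q$ is of type $A$ or $D$. Objects of $\HH$ are viewed as
complexes in degree $0$, and differentials raise the degree.

\subsection{Cone families}
Let $i$ be a pivot of $\beta$, with the notation of Section~\ref{sec:pivot}.
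Define monomials $D'$ and $D''$ by
\begin{equation}\label{eq:D}
 Y[\beta]\,v_i=Y[\beta']\,D',\qquad
 Y[\beta]\,v_i\,t^\pi=Y[\beta'']\,D''F^\pi .
\end{equation}
By \eqref{eq:mon} and \eqref{eq:t},
\[
 D'=K^{c(\beta)-c(\beta')}\,v^{\alpha_i-b(\kappa)},\qquad
 D''=K^{d(\beta)-d(\beta'')}\,v^{\alpha_i-b^*(\pi)} .
\]
The exponents of $K$ are non-negative by Lemma~\ref{lem:gen} and
Proposition~\ref{prop:rec}. So are those of $v$, because each vertex $j\ne i$ of
$\Supp\kappa$ (resp.\ $\Supp\pi$) has an arrow to (resp.\ from) another vertex of
that set. Thus $D'$ and $D''$ are objects of $\HH$.

\begin{deftn}\label{def:cone}
A \emph{cone family} is a family $(\Cb[\beta])_{0\le\beta\le\theta}$ in $\KK$
such that $\Cb[0]$ is the unit object and, for each $\beta\ne0$, there are a
pivot $i$ and a \emph{connecting morphism} $\varphi_\beta$ with
\[
 \Cb[\beta]\otimes v_i\simeq\Cone\Bigl(\varphi_\beta:
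 (\Cb[\beta']\otimes D')[-1]\longrightarrow
 (\Cb[\beta'']\otimes D''F^\pi)[-|\pi|]\Bigr).
\]
\end{deftn}

\begin{rk}
This is the recursion of \cite[\S6.6]{Cas1}, where particular pivots are used and
$D''$ is written $H(i,\beta)\otimes K(i,\beta)$. We have restored in $D'$ the
factor $v^{\alpha_i-b(\kappa)}$, which is missing from \cite[Lemma 6.9]{Cas1}. It
is forced by the requirement $C_0[\beta]=Y[\beta]$. For instance, for $1\to2$ and
$\beta=\alpha_2$ one has $\beta'=0$ and $Y[\beta]v_2=K_2v_1$.
\end{rk}

\subsection{Construction of the complexes}
Let $V=\bigoplus_{e\in\NN^I}V_e$ be a finite-dimensional graded vector space with
operators $\psi_j$ of degree $\alpha_j$ such that
\begin{equation}\label{eq:psi}
 \psi_k\psi_j=0\quad\text{whenever }j\rightsquigarrow k .
\end{equation}
Let $X$ be a pair such that $Xt^e$ belongs to $\HH$ whenever $V_e\ne0$. Put
\[
 C_n(V,X)=\bigoplus_{|e|=n}V_e\otimes Xt^e,\qquad
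 \partial=\sum_j\psi_j\otimes\eta_j .
\]
By \eqref{eq:eta} and \eqref{eq:psi}, every term of $\partial^2$ vanishes, and
$\Cb(V,X)\otimes D=\Cb(V,XD)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(2)}]
Choose any pivot for each $\beta\neq0$. We construct inductively a space
$V^\beta$ as above with graded dimension $\Phi_\beta$, starting from
$V^0=\mathbf k$. Let $V'=V^{\beta'}$, and let $V''$ be $V^{\beta''}$ with its
grading raised by $\pi$. By Proposition~\ref{prop:rec}, $V^\beta=V'\oplus V''$
has graded dimension $\Phi_\beta$. If $\beta_i=2$, which never happens for a
root, we keep the direct sum of the operators.

Suppose $\beta_i=1$. Then $V'$ and $V''$ are the parts of $V^\beta$ where $e_i=0$
and $e_i=1$. Put $\varepsilon=\beta^{>i}$. By Lemma~\ref{lem:gen}(2),
$V'_\varepsilon$ and $V''_{\varepsilon+\alpha_i}$ are lines. Add to $\psi_i$ an
isomorphism $\nu:V'_\varepsilon\to V''_{\varepsilon+\alpha_i}$, extended by zero
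on the other graded pieces. The relations \eqref{eq:psi} persist for degree
reasons. If $i\rightsquigarrow k$, then
$\varepsilon+\alpha_i+\alpha_k\not\le\beta$, so $\psi_k\nu=0$. If
$j\rightsquigarrow i$, then $\varepsilon-\alpha_j\not\ge0$, so $\nu\psi_j=0$.

If $V^\beta_e\ne0$, then $\Gr_e(M_\beta)$ is not empty. So the exponent vector
$c(\beta)-b(e)$ of $u$ in $Y[\beta]t^e$ is non-negative by
Lemma~\ref{lem:gen}(1). By Lemma~\ref{lem:tilt} we may define
\[
 \Cb[\beta]=\Cb(V^\beta,Y[\beta]).
\]
In $\Cb[\beta]\otimes v_i$, the subspace $V''$ gives a termwise split subcomplex.
By \eqref{eq:D} it is isomorphic to $(\Cb[\beta'']\otimes D''F^\pi)[-|\pi|]$, and
the quotient is $\Cb[\beta']\otimes D'$. Hence we have a cone family, with
$\varphi_\beta=\pm\nu\otimes\eta_i$ if $\beta_i=1$ and $\varphi_\beta=0$
otherwise.

When $\beta_i=1$, a null-homotopy of $\varphi_\beta$ would consist of morphisms
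$Y[\beta]v_it^e\to Y[\beta]v_it^{e'}$ with $|e|=|e'|$, $e_i=0$ and $e'_i=1$.
These all vanish, so $\varphi_\beta\ne0$ in $\KK$.
\end{proof}

\section{Euler characteristics and $q$-characters}\label{sec:euler}

\begin{prop}\label{prop:CC}
For every Dynkin quiver $Q$ and every positive root $\beta$,
\[
 x[\beta]=Y[\beta]\,\Phi_\beta\bigl((A_j^{-1})_{j\in I}\bigr).
\]
\end{prop}

\begin{proof}
Write $f\doteq g$ if $f/g$ is a Laurent monomial in the $K_j$. Consider any seed,
with cluster $(z_j)$, such that
$\hat y_j\doteq\prod_{j\to k}z_k\prod_{k\to j}z_k^{-1}$ for some orientation of
the Dynkin diagram. For an indecomposable representation $M$ of that orientation,
of dimension vector $a$, put $\Psi_M=z^{-b(a)}\Phi_M(\hat y)$, with $b$ computed
in that orientation. We claim that $\Psi_M\doteq w$ for some non-frozen cluster
variable $w$.

Mutation at a sink $k$ reverses the arrows at $k$. By the exchange relation and
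the mutation rule for the $\hat y_j$ \cite[Proposition 3.9]{FZ4},
\[
 z_kz_k'\doteq(1+\hat y_k)\prod_{j\to k}z_j,\qquad
 \hat y_k'=\hat y_k^{-1},\qquad
 \hat y_j'=\frac{\hat y_j\hat y_k}{1+\hat y_k}\quad(j\to k),
\]
and the other variables are unchanged. If $M$ is simple at $k$, this gives
$\Psi_M\doteq z_k'$. Otherwise $p:\bigoplus_{j\to k}M_j\to M_k$ is onto, and
replacing $M_k$ by $\ker p$ gives the reflected indecomposable $M'$. Finitely many
such reflections lead to a simple representation at a sink \cite{BGP}. So it
suffices to show that $\Psi_M\doteq\Psi_{M'}$.

Fix a subrepresentation $N$ of the restriction of $M$ to $I\setminus\{k\}$, of
dimension vector $e$. Let $s$ and $r$ be the dimensions of
$\bigoplus_{j\to k}N_j$ and of its image under $p$. Extending $N$ in $M$ means
choosing a subspace of $M_k$ containing this image. Extending it in $M'$ means
choosing a subspace of $\ker p\cap\bigoplus_{j\to k}N_j$, which has dimension
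$s-r$. These choices contribute to $\Phi_M(\hat y)$ and $\Phi_{M'}(\hat y')$ the
terms
\[
 \hat y^{e}\,\hat y_k^{r}(1+\hat y_k)^{a_k-r}
 \qquad\text{and}\qquad
 (\hat y')^{e}(1+\hat y_k')^{s-r}=\hat y^{e}\,\hat y_k^{r}(1+\hat y_k)^{-r}.
\]
Summing over the strata on which $(e,r)$ is constant, weighted by their Euler
characteristics, gives $\Phi_M(\hat y)=(1+\hat y_k)^{a_k}\Phi_{M'}(\hat y')$. The
reflection also changes $b(a)_k=a_k$ into $-a_k$, and adds $a_k$ to $b(a)_j$ for
$j\to k$. So it multiplies $z^{-b(a)}$ by
$(z_kz_k'/\prod_{j\to k}z_j)^{a_k}\doteq(1+\hat y_k)^{a_k}$. The claim follows.

Apply the claim to the initial seed. By \eqref{eq:mon}, for some $w$ we have
\[
 w\doteq Y[\beta]\,\Phi_\beta(A^{-1})
 =\sum_e\chi_{\mathrm{top}}(\Gr_e(M_\beta))\,
 K^{c(\beta)-b(e)}\,v^{-b(\beta-e)-b^*(e)} .
\]
These monomials are distinct, since $b$ is injective. By Lemma~\ref{lem:gen}, the
least exponent of $K_j$ in the sum is $0$, attained at $e=c(\beta)_j\alpha_j$.
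Every non-frozen cluster variable also has $K_j$-adic valuation $0$, by induction
on mutations. Indeed, the valuation of a sum of subtraction-free expressions is
the minimum of their valuations, and $K_j$ occurs in at most one monomial of an
exchange relation. Hence the sum equals $w$.

Finally, the exponent of $v_j$ is
$-\beta_j+\sum_{j\to k}(\beta_k-e_k)+\sum_{k\to j}e_k\ge-\beta_j$. Equality holds
for $e=\beta^{>j}$, whose coefficient is $1$. So $w$ has denominator $v^\beta$,
and $w=x[\beta]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(1)}]
The map $\iota_Q$ is given by Proposition~\ref{prop:iota}. We show by induction
on $|\beta|$ that every cone family satisfies
\[
 \chi(\Cb[\beta])=Y[\beta]\,\Phi_\beta(-t).
\]
This is clear for $\beta=0$. Otherwise Definition~\ref{def:cone}, the induction
hypothesis, \eqref{eq:D} and Proposition~\ref{prop:rec} give
\begin{align*}
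 v_i\,\chi(\Cb[\beta])
 &=D'\,\chi(\Cb[\beta'])+(-1)^{|\pi|}D''F^\pi\,\chi(\Cb[\beta''])\\
 &=v_iY[\beta]\bigl(\Phi_{\beta'}(-t)+(-t)^\pi\Phi_{\beta''}(-t)\bigr)
 =v_iY[\beta]\,\Phi_\beta(-t),
\end{align*}
and we cancel $v_i$. By \eqref{eq:t}, setting $F_j=-1$ turns $-t_j$ into
$A_j^{-1}$. For a positive root $\beta$, the result is
$x[\beta]=\tchi(L[\beta])$ by Proposition~\ref{prop:CC} and \eqref{eq:L}.
\end{proof}

For the negative simple roots, also allowed in \cite[Theorem 7.1]{Cas1}, the
complex $\Cb[-\alpha_i]$ is $v_i$ and there is nothing to prove.
Proposition~\ref{prop:CC} also shows that $Y[\beta]$ is the highest monomial of
$L[\beta]$, which is \cite[Theorem 7.6]{Cas1}.

\section{Exact chain complexes}\label{sec:exact}

\subsection{A counterexample}
Let $\Cb$ be a complex with $C_n=0$ for $n<0$ and $C_0=Y[\beta]$. In
\cite[Definitions 6.1 and 6.3]{Cas1} it is called \emph{strongly $\HH$-exact} if
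two conditions hold. First, $\Hom(\Cb,T)$ is exact in positive degrees whenever
$T$ is the Serre tilting of $Y[\beta]$ at a set containing some $P_j$ with
$j\in\Supp\beta$. Second, each non-zero component of a differential is an
$\eta_j$ with $j\in\Supp\beta$. We allow here any scalar factor and any choice of
copies.

\begin{prop}\label{prop:counter}
\begin{enumerate}
\item For every positive root $\beta$, there are non-isomorphic strongly
$\HH$-exact complexes starting with $Y[\beta]$.
\item Let $Q$ be $1\to2\leftarrow3$, so that $Y[\theta]=u_2$ and the iterated
cone $\Cb[\theta]$ has the terms
\[
 u_2\longrightarrow u_2t_2\longrightarrow u_2t_1t_2\oplus u_2t_2t_3
 \longrightarrow u_2t_1t_2t_3 .
\]
No complex with these terms is strongly $\HH$-exact.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $Y[\beta]$ alone, and its direct sum with $Y[\beta]^{\otimes2}$ placed
in degree $1$. Both are strongly exact, since $Y[\beta]^{\otimes2}$ has too many
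entries to map to a Serre tilting of $Y[\beta]$. Their Euler characteristics
differ.

(2) Here $W=I_2$, and the five pairs have the entries
\begin{gather*}
 \{P_1,P_2,P_3,W\},\qquad\{P_1,W,P_3,W\},\\
 \{I_1,W,P_3,W\},\qquad\{P_1,W,I_3,W\},\qquad\{I_1,W,I_3,W\}.
\end{gather*}
Let $T$ be the last one. All its entries are injective, so every pure tensor from
these pairs to $T$ lies in $\HH$. The space $\Hom(z,I_j)$ is a line if $j$ is in
the support of $z$, and zero otherwise. Thus $\dim\Hom(-,T)$ counts bijections.
The entries sent to $I_1$ and $I_3$ can be chosen in $3,7,3,3,1$ ways
respectively, and the other two are then matched with the copies of $W$ in two
ways. So $\Hom(C_n,T)$ has dimension $6,14,12,2$ for $n=0,1,2,3$.

Exactness in positive degrees would force $\Hom(C_1,T)\to\Hom(C_0,T)$ to have
rank $14-12+2=4$. But $\partial_0$ is either zero or $f_2$ tensored with
isomorphisms. In the second case every pure tensor $C_0\to T$ factors through
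$\partial_0$, because it sends $P_2$ to a copy of $W$ by a multiple of $f_2$. The
rank is therefore $0$ or $6$.
\end{proof}

\subsection{Multiplicity-free roots}
The test object $T$ above is a term of the complex itself, so it is natural to
change the morphisms as well as the test objects. Let
\[
 R=\mathbf k[r_j,\ j\in I]\big/(r_jr_k:\ j\to k),\qquad\deg r_j=\alpha_j .
\]
Let $\Hb$ have the same objects as $\HH$, with $\Hom(X,Xt^e)=R_e$ and no other
non-zero morphisms between pairs. Composition and tensor product of morphisms are
both given by the product of $R$. This is a symmetric monoidal category with the
same Grothendieck ring as $\HH$.

Let $\beta\in\{0,1\}^I$. Call $Z\subset\Supp\beta$ \emph{closed} if no arrow goes
from $Z$ to $\Supp\beta\setminus Z$, and put $T_Z=Y[\beta]\prod_{j\in Z}t_j$.
Closed sets are the supports of the subrepresentations of $M_\beta$, so $T_Z$ is
an object by Lemmas~\ref{lem:gen} and~\ref{lem:tilt}. The \emph{test objects} are
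the $T_Z$ with $Z$ closed and non-empty.

\begin{thm}\label{thm:thin}
For $\beta\in\{0,1\}^I$ there is a bounded complex $\Eb[\beta]$ over $\Hb$, unique
up to homotopy equivalence, such that
\begin{enumerate}
\item $E_n=0$ for $n<0$, $E_0=Y[\beta]$, and $E_n$ is a sum of test objects for
$n>0$;
\item $\Hom(\Eb,T)$ is acyclic for every test object $T$.
\end{enumerate}
The non-zero components of its differentials can be taken to be $\pm r_j$. In
type $A$, these complexes form a cone family over $\Hb$, and so satisfy the
formula of Theorem~\ref{thm:main}(1).
\end{thm}

\begin{proof}
Let $E_n$ be the sum of the $T_Z$ with $Z$ closed of size $n$. Let the component
$T_Z\to T_{Z\sqcup\{j\}}$ be $\pm r_j$, with the sign of left multiplication by
$j$ in the exterior algebra on $I$. A composite $T_Z\to T_{Z\sqcup\{j,k\}}$
vanishes if $j$ and $k$ are adjacent. Otherwise both intermediate sets are
closed, and the two composites cancel. So $\Eb$ is a complex.

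Let $Z'\subset Z$ be closed. Then $\Hom(T_{Z'},T_Z)$ is a line if $Z\setminus Z'$
contains no arrow, and zero otherwise. As $Z'$ is closed, the first case occurs
exactly when $Z\setminus Z'$ consists of sources of $Z$. Conversely, removing any
set of sources from $Z$ leaves a closed set. Hence, for $Z\neq\emptyset$,
$\Hom(\Eb,T_Z)$ is the total complex of a cube of isomorphisms of positive
dimension, and it is acyclic.

Uniqueness is the usual comparison argument (cf.\ \cite{Jas}). If $\Eb$ and
$\Eb'$ satisfy (1) and (2), then (2) extends the identity of $Y[\beta]$, degree
by degree, to chain maps in both directions. In the same way, it gives a
null-homotopy of any endomorphism vanishing in degree $0$. So the two chain maps
are mutually inverse up to homotopy.

Finally, let $i$ be a pivot. The closed sets containing $i$ are the unions of
$\Supp\pi$ with a closed set for $\beta''$, and they span a subcomplex. The other
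closed sets are those for $\beta'$. By \eqref{eq:D}, this exhibits
$\Eb[\beta]\otimes v_i$ as a cone as in Definition~\ref{def:cone}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP} I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev,
\emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28}
(1973).

\bibitem{BC} M.~Brito and V.~Chari, \emph{Tensor products and $q$-characters of
HL-modules and monoidal categorifications}, J. \'Ec. polytech. Math. \textbf{6}
(2019).

\bibitem{CC} P.~Caldero and F.~Chapoton, \emph{Cluster algebras as Hall algebras
of quiver representations}, Comment. Math. Helv. \textbf{81} (2006).

\bibitem{CK} P.~Caldero and B.~Keller, \emph{From triangulated categories to
cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem{CZ} P.~Caldero and A.~Zelevinsky, \emph{Laurent expansions in cluster
algebras via quiver representations}, Mosc. Math. J. \textbf{6} (2006).

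\bibitem{Cas1} \'E.~Casbi, \emph{Triangulated monoidal categorifications of
finite type cluster algebras}, arXiv:2601.19754.

\bibitem{Cas2} \'E.~Casbi, \emph{A higher homological approach to the
$q$-characters of representations of quantum affine algebras}, arXiv:2605.28682.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with
potentials and their representations II: applications to cluster algebras},
J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{DS} B.~Duan and R.~Schiffler, \emph{Real simple modules over
simply-laced quantum affine algebras and categorifications of cluster algebras},
arXiv:2305.08715.

\bibitem{FZ2} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: finite type
classification}, Invent. Math. \textbf{154} (2003).

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV:
coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem{Hap} D.~Happel, \emph{Triangulated categories in the representation
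theory of finite-dimensional algebras}, Cambridge University Press, 1988.

\bibitem{HL} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum
affine algebras}, Duke Math. J. \textbf{154} (2010).

\bibitem{Jas} G.~Jasso, \emph{$n$-abelian and $n$-exact categories}, Math. Z.
\textbf{283} (2016).

\bibitem{KKOP} M.~Kashiwara, M.~Kim, S.-j. Oh and E.~Park, \emph{Monoidal
categorification and quantum affine algebras II}, Invent. Math. \textbf{236}
(2024).

\bibitem{Mou} L.~Mou, \emph{Locally free Caldero--Chapoton functions via
reflections}, arXiv:2206.02289.

\bibitem{Rup} D.~Rupel, \emph{On a quantum analog of the Caldero--Chapoton
formula}, Int. Math. Res. Not. (2011).

\bibitem{Zhu} B.~Zhu, \emph{Applications of BGP-reflection functors: isomorphisms
of cluster algebras}, arXiv:math/0511384.

\end{thebibliography}

\end{document}
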